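# The exact range of the constant 1/2 for superpatterns on small alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(k;r)$ be the length of a shortest word on $r$ letters that contains every permutation of length $k$ as a pattern. Hunter proved that $f(k;k+d)=(1/2+o(1))k^2$ for $1\le d=o(k)$. We strengthen his lower bound and give a construction that matches the new bound up to logarithmic factors when $k^{11/12}\le d\le k$. In particular, the constant is $1/2$ if and only if $d=o(k)$. For $f(k;k)$ and $f(k;k+1)$ we lower the exponent in the error term from $7/4$ to $4/3$.

## 1. Introduction

A word $\sigma$ on $[r]=\{1,\dots,r\}$ *contains* $\tau=\tau_1\cdots\tau_k\in S_k$ if $y(\tau)=y(\tau_1)\cdots y(\tau_k)$ is a subsequence of $\sigma$ for some strictly increasing map $y:[k]\to[r]$. It is a *$k$-superpattern* if it contains every $\tau\in S_k$. Let $f(k;r)$ be the least length of such a word, and let $f(k)=\min_r f(k;r)$. For $1\le d\le k$ put
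$$\Delta(k,d)=\frac{k^2}{2}-f(k;k+d),\qquad \Lambda=\log\frac{2ek}{d}.$$
Logarithms are natural.

### Previous results

* Miller [10] proved $f(k;k+1)\le (k^2+k)/2$.
* Hunter [7], improving on Chroman, Kwan and Singhal [3], proved that for each $\varepsilon>0$ there is $\delta>0$ with $f(k;(1+\delta)k)\ge(1/2-\varepsilon)k^2$ for large $k$. His proof gives $\delta$ of order $\varepsilon^4/\log(1/\varepsilon)$. It also gives $f(k;k+1)\ge k^2/2-k^{7/4+o(1)}$.
* Kleitman and Kwiatkowski [8] proved $f(k;k)\ge k^2-k^{7/4+o(1)}$ in 1976. The best upper bounds have the form $k^2-\Theta(k)$; see [5, 11].
* For unrestricted alphabets and large $k$, we have $1.000076\,k^2/e^2\le f(k)\le\lceil (k^2+1)/2\rceil$ by [3, 5]. Hunter [7] announced $f(k)\le\frac{15}{32}k^2+O(k)$. I know of no published proof, and the recent paper [1] lists $1/2$ as the best known constant.
* Alon conjectured (see [2]) that a random permutation of length $(1/4+\varepsilon)k^2$ is a $k$-superpattern with high probability. The best known sufficient length is $O(k^2\log\log k)$, due to He and Kwan [6].

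### New results

**Theorem 1.** There is an absolute constant $c>0$ such that:

(a) for all $1\le d\le k$, we have $\Delta(k,d)\le 5\,k^{3/2}d^{1/2}\Lambda^{1/2}$;

(b) for large $k$ and $k^{11/12}\le d\le k$, we have $\Delta(k,d)\ge c\,k^{3/2}d^{1/2}\Lambda^{-4}$.

Part (a) gives Hunter's theorem with $\delta$ of order $\varepsilon^2/\log(1/\varepsilon)$. Part (b) shows that the exponent $2$ is optimal. With Miller's bound and monotonicity in $r$, we obtain the exact range of the constant $1/2$.

**Corollary.** Let $r_k>k$. Then $f(k;r_k)=(1/2+o(1))k^2$ if and only if $r_k=(1+o(1))k$.

This answers Problem 5 of [7] in the negative, contrary to the expectation stated there. (Problem numbers refer to the arXiv version.) It also gives $f(k)\le(1/2-c')k^2$ for some $c'>0$ and large $k$, although our $c'$ is much smaller than the one Hunter announced for unrestricted alphabets.

For the two smallest alphabets we prove a stronger lower bound.

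**Theorem 2.** $f(k;k)\ge k^2-O(k^{4/3})$ and $f(k;k+1)\ge k^2/2-O(k^{4/3})$.

This solves Problems 2 and 3 of [7]. Lemma 4 below solves Problem 4.

A lemma used for Theorem 1(b) also gives the order of magnitude in Alon's conjecture.

**Theorem 3.** Fix $\varepsilon>0$. With probability $1-o(1)$, a uniformly random word of length $\lceil(1+\varepsilon)k^2\rceil$ on $k+\lceil\sqrt k\rceil$ letters is a $k$-superpattern. The same holds for a uniformly random permutation of that length.

The logarithmic gap in Theorem 1 and the constant $1/4$ in Alon's conjecture remain open.

### Standard tools

We use three concentration inequalities; see [9]. McDiarmid's inequality says that if $Z$ is a function of independent variables, and changing the $i$-th variable changes $Z$ by at most $b_i$, then
$$\mathbb E e^{u(Z-\mathbb EZ)}\le e^{u^2\sum b_i^2/8},\qquad \mathbb P(Z-\mathbb EZ\ge t)\le e^{-2t^2/\sum b_i^2}.$$
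The same tail bound holds for a sum of martingale differences whose conditional ranges have lengths at most $b_i$ (Azuma–Hoeffding). It also holds, with all $b_i=b$, for the sum of a sample drawn without replacement from numbers in an interval of length $b$ (Hoeffding).

## 2. Proof of Theorem 1(a)

We use Hunter's reduction to automata, and his idea of a union bound over states. A *$k$-DFA* is a deterministic automaton on the alphabet $[k]$ in which reading $v$ at state $x$ costs $\pi_x(v)$, where each $\pi_x$ is a permutation of $[k]$. The cost of a word is the total cost of reading it from the initial state.

**Lemma 4.** For a $k$-DFA with $N$ states, a uniformly random $\tau\in S_k$, and $u>0$,
$$\mathbb P\Big(\operatorname{cost}(\tau)\le \frac{k^2}{2}-\frac{3}{\sqrt2}k^{3/2}\sqrt u\Big)\le (Nk+1)e^{-u}.$$

*Proof.* Let $\mu(x,m)$ be the average of $\pi_x$ over the last $m$ entries of $\tau$. By Hoeffding's inequality and a union bound, outside an event of probability at most $Nke^{-u}$,
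$$\mu(x,m)>k/2-k\sqrt{u/(2m)}\qquad\text{for all states }x\text{ and all }m\in[k].$$

Let $x_j$ be the state after $j$ steps. Given $\tau_1,\dots,\tau_{j-1}$, the cost of step $j$ has mean $\mu(x_{j-1},k-j+1)$. Since $\sum_{m\le k}m^{-1/2}\le2\sqrt k$, the displayed bounds imply that these conditional means sum to more than $k^2/2-\sqrt2\,k^{3/2}\sqrt u$.

By Azuma–Hoeffding, the total cost falls short of the sum of the conditional means by $k^{3/2}\sqrt{u/2}$ or more with probability at most $e^{-u}$. ∎

Let $\sigma\in[k+d]^n$ with $n\le k^2/2-5k^{3/2}\sqrt{d\Lambda}$, and fix an increasing map $y:[k]\to[k+d]$. Define a $k$-DFA on the states $0,\dots,n$, with initial state $0$, as follows. Reading $v$ at state $x$ moves to the next occurrence of $y(v)$ after position $x$, or stays at $x$ if there is none. The cost is the rank of $v$ when the values are ordered by these next occurrences, with absent values placed last.

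A step that finds an occurrence costs at most the distance moved. Hence $\operatorname{cost}(\tau)\le n$ whenever $y(\tau)$ is a subsequence of $\sigma$.

Apply Lemma 4 with $u=5d\Lambda$, noting that $3\sqrt{5/2}<5$. There are $\binom{k+d}{d}\le e^{d\Lambda}$ choices of $y$. Since $d\Lambda\ge\log(2ek)$, we also have $(n+1)k+1\le e^{3d\Lambda}$. So $\sigma$ contains at most $e^{-d\Lambda}k!<k!$ patterns of length $k$. This proves Theorem 1(a). ∎

## 3. Proof of Theorem 2

Write $s(k)=f(k;k)$. Given a $k$-superpattern on $[k+1]$, replace each letter $a$ by the two letters $a-1,a$, and then delete all copies of $0$ and $k+1$. Every increasing $y:[k]\to[k+1]$ has $y(v)\in\{v,v+1\}$, so the result is a $k$-superpattern on $[k]$. Thus
$$s(k)\le 2f(k;k+1),$$
and it suffices to bound $s(k)$.

Call a word *complete for $A$* if every ordering of the set $A$ is a subsequence of it. Repeatedly choosing the unused letter whose next occurrence is latest gives $s(k)\ge k(k+1)/2$, as in [8].

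Like the proof in [8], ours is inductive. We assign a price to each letter and show that, in a minimal counterexample, a long factor must be complete for certain cheap sets of letters. A double count shows that this is impossible.

The first lemma is a form of the Dubins–Spanier moving-knife argument [4].

**Lemma 5.** If each letter of a nonempty set $A$ occurs fewer than $|A|$ times in a word $V$, then $V$ is not complete for $A$.

*Proof.* Let $t_j(a)$ be the position of the $j$-th occurrence of $a$, or $\infty$ if there is none. Choose $a_j$ to maximize $t_j$ among the letters of $A$ not yet chosen. Then $t_j(a_j)\ge t_j(a_{j+1})$. By induction, any occurrence of $a_1\cdots a_j$ ends at position at least $t_j(a_j)$. For $j=|A|$ this is $\infty$. ∎

**Lemma 6.** Let $W=UVU'$ be complete for $[k]$, and let each letter $a$ occur $n_a$ times in $W$ and $v_a$ times in $V$. If $V$ is not complete for $A\subsetneq[k]$, then
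$$s(k-|A|)\le |W|-|V|-\sum_{a\in A}(n_a-v_a)+k.$$

*Proof.* Replace $V$ by $12\cdots k$, and then delete all letters of $A$. It suffices to show that the new word is complete for $[k]\setminus A$.

Let $\beta$ be an ordering of $[k]\setminus A$ that does not occur in $U$. Write $\beta=\beta_1b\beta_2$, where $\beta_1$ is the longest prefix that occurs in $U$. Let $\alpha$ be an ordering of $A$ that does not occur in $V$.

In an occurrence of $\beta_1b\alpha\beta_2$ in $W$, the letter $b$ lies after $U$. Therefore $\alpha$ ends in $U'$, and $\beta_2$ occurs in $U'$. So $\beta$ occurs in the new word, with $b$ taken from the inserted factor. ∎

Let $K$ be a large absolute constant and let $C=25K^2$. Suppose that $k$ is least with $s(k)<k^2-Ck^{4/3}$. Put
$$\varepsilon=Ck^{-2/3},\quad n=\lfloor(1-\varepsilon)k^2\rfloor,\quad m=(1-\tfrac58\varepsilon)k,\quad \ell=k^{2/3},\quad w_0=K\ell.$$
Since $n\ge s(k)>k^2/2$, we have $\varepsilon<1/2$, and so $k>K^3$. By padding, there is a word $W$ of length exactly $n$ that is complete for $[k]$. Let $n_a$ be the number of occurrences of $a$ in $W$.

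**Step 1: prices.** Define $p_a=2m-n_a$ and $w_a=\max(w_0,|n_a-m|)$. We have
$$n-m^2\ge\tfrac7{128}\varepsilon k^2-1\ge\tfrac1{25}\varepsilon k^2=w_0^2.$$
Therefore
$$n-n_ap_a=n-m^2+(n_a-m)^2\ge w_a^2. \tag{1}$$

**Claim.** Let $V$ be a factor of $W$ with letter counts $v_a$, and let $|A|=g$ with $1\le g\le k/10$. If $\sum_Av_a\le g^2$ and $\sum_Ap_a<|V|-k$, then $V$ is complete for $A$.

Suppose not. Lemma 6 and the minimality of $k$ give
$$(k-g)^2-C(k-g)^{4/3}\le k^2-Ck^{4/3}-|V|-\sum_An_a+g^2+k.$$
Since $k^{4/3}-(k-g)^{4/3}\ge\frac54k^{1/3}g$, this yields
$$|V|-k\le 2kg-\tfrac54\varepsilon kg-\sum_An_a=\sum_Ap_a,$$
a contradiction. The claim follows.

**Step 2: choosing letters and a factor.** The average of the $n_a$ is at most $m$, so at least $k/3$ letters have $n_a\le3m/2$. These letters satisfy $k/3\le p_a\le2k$ and $w_a\le k$.

For some $i\ge0$, with $w=2^iw_0$, at least a $2^{-i-1}$ fraction of these letters have $w\le w_a<2w$. Let $B$ be the set of such letters. Then $w\le k$, and
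$$|B|\ge\frac{kw_0}{6w}\ge\frac{K\ell}{6}\ge9\ell.$$

Cut $W$ into factors with lengths between $k\ell$ and $3k\ell$. By averaging, one of these factors $V$ satisfies
$$\sum_Bv_a\le\frac{|V|}{n}\sum_Bn_a.$$
For $a\in B$, let $g_a$ be the largest integer with $g_ap_a<|V|-k$. Then $g_a\ge|V|/p_a-4$ and $1\le g_a\le9\ell\le k/10$.

We estimate $\Sigma=\sum_B(g_a-v_a)$ in two ways. Put $Y=\ell^2w/k$, and note that $Y\ge Kk$.

**Step 3: a lower bound on $\Sigma$.** By (1), and since $\ell w^2/k^2\ge K^2$,
$$\Sigma\ge\sum_B\Big(|V|\frac{n-n_ap_a}{np_a}-4\Big)\ge|B|\Big(\frac{\ell w^2}{2k^2}-4\Big)\ge|B|\frac{\ell w^2}{4k^2}\ge\frac{KY}{24}. \tag{2}$$

**Step 4: an upper bound on $\Sigma$.** For every integer $g\ge1$,
$$\#\{a\in B:\ v_a<g\le g_a\}<g. \tag{3}$$
Indeed, a set of $g$ such letters would satisfy the hypotheses of both the Claim and Lemma 5.

Let $g^-$ and $g^+$ be the least and greatest values of $g_a$ on $B$. Prices on $B$ differ by at most $4w$, so
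$$g^+-g^-\le1+\frac{3k\ell\cdot4w}{(k/3)^2}\le\frac{109\,\ell w}{k},\qquad\text{and hence}\qquad g^+(g^+-g^-)\le981\,Y.$$

Let $A_0$ consist of $g^-$ letters of $B$ with the smallest counts $v_a$. Either $\sum_{A_0}v_a>(g^-)^2$, or the Claim shows that $V$ is complete for $A_0$. By the minimality of $k$, in both cases $\sum_{A_0}v_a\ge(g^-)^2-C(g^-)^{4/3}$. Hence $A_0$ contributes at most $981Y+C(9\ell)^{4/3}$ to $\Sigma$.

By (3) with $g=g^-$, every $a\in B\setminus A_0$ has $v_a\ge g^-$. Summing (3) over $g^-<g\le g^+$ shows that these letters contribute at most $981Y$.

Finally, $k>K^3$ and $Y\ge Kk$ give $C(9\ell)^{4/3}\le475K^2k^{8/9}\le475K^{2/3}Y$. Thus
$$\Sigma\le(1962+475K^{2/3})\,Y.$$
This contradicts (2) when $K$ is large, and Theorem 2 follows. ∎

## 4. Translates, and the proof of Theorem 3

Miller [10] tries two vertical translates of a pattern, and He and Kwan [6] try many. We also use many translates. However, we take the union bound only over small pieces of patterns, of which there are far fewer than $k!$.

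Let $\omega=(\omega_0,\omega_1,\dots)$ have independent, identically distributed coordinates, and let $\theta^s\omega=(\omega_s,\omega_{s+1},\dots)$. A *$q$-test* is a $[0,1]$-valued function of $\omega$ that depends only on a fixed set of at most $q$ coordinates.

**Lemma 7.** Let $\Phi$ be a finite family of $q$-tests. With probability at least $1-|\Phi|\exp(-2\zeta^2T/q^2)$, every $\phi\in\Phi$ satisfies
$$\frac1T\sum_{s=0}^{T-1}\phi(\theta^s\omega)\le\mathbb E\phi+\zeta.$$

*Proof.* Fix $\phi$, and let $m_z$ be the number of summands that depend on $\omega_z$. Then $m_z\le q$ and $\sum_z m_z\le qT$, so $\sum_z(m_z/T)^2\le q^2/T$. Apply McDiarmid's inequality and a union bound. ∎

From now on, letters and pattern values are numbered from $0$.

*Proof of Theorem 3.* We may assume $\varepsilon<1$, and it suffices to prove the result with $3\varepsilon$ in place of $\varepsilon$. Put $T=\lceil\sqrt k\rceil$, $r=k+T$ and $w=\lceil\log^2k\rceil$.

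Let the $\omega_a$ be independent rate-one Poisson processes on $[0,\infty)$, and write the letter $a<r$ at each time in $\omega_a$. In time order, the letters written are independent and uniform. With high probability, every letter occurs in every interval of length $4\log k$ that starts before time $4k$.

For a sequence $A$ of at most $w$ distinct values below $k$, let $\phi_A$ be the indicator of the following event: from some integer time in $[0,3k]$, reading $A$ greedily takes longer than $(1+\varepsilon)w$. From a fixed start, the reading time is a sum of at most $w$ independent exponentials of mean one. A Chernoff bound gives $\mathbb E\phi_A\le4ke^{-c_\varepsilon w}\le1/w$ for large $k$.

There are at most $(k+1)^w$ such tests. Hence the conclusion of Lemma 7, with $q=w$ and $\zeta=1/w$, holds with high probability.

Assume both high-probability events, and take any $\tau\in S_k$. Cut it into $\lceil k/w\rceil$ consecutive pieces of length at most $w$. For some $s<T$, at most a $2/w$ fraction of the pieces $A$ have $\phi_A(\theta^s\omega)=1$. Read $\tau+s$ greedily, waiting for an integer time before each piece. Each exceptional piece takes time at most $4w\log k$, so we finish by time
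$$\lceil k/w\rceil\big((1+\varepsilon)w+1+8\log k\big)\le(1+2\varepsilon)k.$$
With high probability, at most $(1+3\varepsilon)k^2$ letters have been written by then. This proves the statement for words.

Breaking ties between equal letters uniformly at random turns a uniform word into a uniform permutation, and it preserves all permutation patterns. ∎

## 5. Proof of Theorem 1(b)

**Proposition 8.** There are absolute constants $c_0>0$ and $L_0$ with the following property. Let $L=2^\lambda$ with $\lambda$ an integer and $L_0\le L\le6k^{1/12}$, and put $p=c_0L^{-1/2}\lambda^{-4}$. Then
$$f\big(k;\,k+\lfloor3k/L\rfloor\big)\le(1-p/16)\,k^2/2.$$

Theorem 1(b) follows by taking $L$ to be the least power of two that is at least $\max(L_0,3k/d)$. Then $L\asymp k/d$ and $\lambda\asymp\Lambda$.

The construction starts from a random periodic word in which each step of a pattern costs half a period on average. The spare letters let us move blocks of values independently, and so choose favourable fluctuations. Patterns made largely of monotone runs may produce no such fluctuations, and we serve them by adding a few monotone runs to the word.

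Throughout this section, implied constants are absolute. We take $L_0$ large, so $k$ is large too.

### 5.1 The word

Put $r=k+\lfloor3k/L\rfloor$. A *scale* is one of the $\lambda$ numbers $1,2,4,\dots,L/2$. For $z\ge0$, *zone $z$* is the set of integers in $[zL^2,(z+1)L^2)$.

For each zone, make the following independent choices, and call the result $\omega_z$.

* Choose a uniformly random scale, and cut the zone into intervals of that length, called *cells*.
* Choose a *slope* $\alpha_z$, and an *offset* $U_J$ for each cell $J$, all uniform in $\mathbb R/\mathbb Z$.
* With probability $p$, declare the zone and its letters *special*.

A letter $a$ in cell $J$ of zone $z$ has *phase*
$$h(a)=U_J+(a-zL^2)\alpha_z\in\mathbb R/\mathbb Z.$$
Almost surely the phases are distinct and nonzero. For $a\ne b$, let $t(a,b)\in(0,1)$ represent $h(b)-h(a)$, and put $\psi(a,b)=t(a,b)-1/2$. Then $\psi(b,a)=-\psi(a,b)$. Given the scales, $\psi(a,b)$ is uniform on $(-1/2,1/2)$.

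Write a *regular copy* of each letter $a$ at every positive time congruent to $h(a)$ modulo $1$. At each positive multiple of $32$, also write the special letters in increasing order and then in decreasing order. For an integer $H$, let $W_H$ be the word formed by the letters below $r$ written up to time $H$. If $S$ is the set of special letters below $r$, then
$$|W_H|\le H\,(r+|S|/16). \tag{4}$$

The *edges* of $\tau$ are the directed pairs $\tau_j\to\tau_{j+1}$. Using regular copies only, we can read $y(\tau)$ by time $1+\sum_{u\to v}t(y(u),y(v))$, where the sum is over edges.

Fix a scale $\ell$, and let $M=\lceil k/(\ell(L-1))\rceil$, so that $M\asymp k/(\ell L)$. For $0\le i<M$, the $i$-th *$\ell$-block* is the set of values in
$$[\,i\ell(L-1),\ (i+1)\ell(L-1)\,).$$
Its *slot* is the set of letters in $[i\ell L,(i+1)\ell L)$. Each slot lies in a single zone.

For $x\in\{0,1\}^M$, define
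$$y_x(v)=v+\ell(i+x_i)\qquad\text{for }v\text{ in block }i.$$
This map is increasing and sends each block into its slot. Its values are below $k+k/(L-1)+L^2$.

The main work is the following lemma.

**Lemma 9.** There is a family $\Phi$ of $O(L^2)$-tests, with $\log|\Phi|=O(L^2\log k)$, such that the following holds. For every $\tau\in S_k$, one can choose a scale $\ell$ and a test $\phi_e\in\Phi$ for each edge $e$ so that:

1. $\sum_e\mathbb E\phi_e\le k/2-pk/8$;
2. almost surely, some $y_x(\tau)$ can be read by time $1+\sum_e\phi_e(\omega)$.

*Proof of Proposition 8 from Lemma 9.* Apply Lemma 7 with $T=\lceil k/L^3\rceil$ and $\zeta=1/L$. Since $L\le6k^{1/12}$, the failure probability is
$$\exp\big(O(L^2\log k)-\Omega(k/L^9)\big)<1/2.$$
By Markov's inequality, $|S|\le2pr$ with probability at least $1/2$. Fix an $\omega$ with both properties, for which statement 2 of Lemma 9 holds for every $\tau$ and every translate $\theta^s\omega$.

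For each $\tau$, averaging gives an $s<T$ with
$$\sum_e\phi_e(\theta^s\omega)\le k/2-pk/8+k/L.$$
So some $y_x(\tau)+sL^2$ can be read by time $H=\lceil1+k/2-pk/8+k/L\rceil$. Its letters are below $k+k/(L-1)+L^2+k/L\le r$. Thus $W_H$ is a $k$-superpattern. By (4),
$$|W_H|\le\frac{k^2}{2}\Big(1-\frac p4+O(1/L)\Big)\Big(1+\frac p8\Big)\le\Big(1-\frac p{16}\Big)\frac{k^2}{2},$$
because $pL\to\infty$ as $L\to\infty$. ∎

### 5.2 Three kinds of pattern

Let $\chi:\mathbb Z\to\mathbb R$ have finite support. Write $\|\chi\|$ for its Euclidean norm and $\chi(I)=\sum_{v\in I}\chi(v)$. For a power of two $\ell$, define
$$E_\ell(\chi)=\frac1\ell\sum_I\big(\chi(I)-\chi(I-\ell)\big)^2,$$
where $I$ runs over the intervals $[j\ell,(j+1)\ell)$ with $j\in\mathbb Z$. Then $E_\ell^{1/2}$ is a seminorm, and $E_\ell(\chi)\le4\|\chi\|^2$ by Cauchy–Schwarz.

For every integer $g\ge1$,
$$\|\chi-\chi(\cdot-g)\|^2\le8\sum_{\ell\le g}E_\ell(\chi), \tag{5}$$
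where the sum is over powers of two.

To prove (5), let $P_\ell$ be the operator that averages over each of these intervals of length $\ell$. The Haar differences $P_\ell\chi-P_{2\ell}\chi$ are mutually orthogonal and have squared norms at most $E_\ell(\chi)/2$. Let $m$ be the power of two with $m\le g<2m$. Then $\|\chi-P_m\chi\|^2\le\sum_{\ell<m}E_\ell(\chi)$. A translation by at most $m$ changes $P_m\chi$ by at most $E_m(\chi)^{1/2}$ in norm. Hence
$$\|\chi-\chi(\cdot-g)\|\le2\|\chi-P_m\chi\|+2E_m(\chi)^{1/2},$$
and squaring gives (5).

Now fix $\tau$. For a set of edges and an integer $g\ge1$, its *$g$-profile* is the function on $\mathbb Z$ whose value at $v$ is $1$ if $v\to v+g$ is in the set, $-1$ if $v+g\to v$ is in the set, and $0$ otherwise. The squared norms of the profiles sum to the number of edges in the set. Given a scale $\ell$, let $\chi_g^i$ be the $g$-profile of the edges with both ends in the $i$-th $\ell$-block.

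An edge is *crossing* if its ends lie in different $1$-blocks. Let $X$ be the number of crossing edges.

Put $R=132$ and $\eta=1/(10R)$. Cut the sequence of edges into $\lfloor(k-1)/R\rfloor$ consecutive *stretches* of $R$ edges, ignoring any remainder. A stretch is *straight* if its values form a monotone sequence inside a single $1$-block.

**Lemma 10.** At least one of the following holds.

(i) At least $k/(2R)$ stretches are straight.

(ii) $X\ge\eta k/(128\lambda)$.

(iii) For some scale $\ell$, we have $\sum_i\sum_{g\ge\ell}E_\ell(\chi^i_g)\ge\eta k/(64\lambda)$.

*Proof.* Suppose that (ii) fails. For $1<j<k$, call the value $\tau_j$ a *bend* if $\tau_{j+1}-\tau_j\ne\tau_j-\tau_{j-1}$. A stretch with no crossing edge and no interior bend is straight. So if there are fewer than $2\eta k$ bends, then at most $3\eta k$ stretches fail to be straight, and (i) holds.

Otherwise, at least $\eta k$ bends are entered by a non-crossing edge. Let $\chi_g$ be the $g$-profile of the non-crossing edges. It vanishes for $g\ge L$.

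Suppose a bend $v$ is entered by a non-crossing edge from $v-g$. Then $\chi_g(v-g)=1\ne\chi_g(v)$. If it is entered from $v+g$ instead, then $\chi_g(v)=-1\ne\chi_g(v-g)$. Therefore $\sum_g\|\chi_g-\chi_g(\cdot-g)\|^2\ge\eta k$. By (5), some scale $\ell$ satisfies
$$\sum_{g\ge\ell}E_\ell(\chi_g)\ge\frac{\eta k}{8\lambda}.$$

Each $\ell$-block is a union of $1$-blocks, so the functions $\sum_i\chi_g^i-\chi_g$ are the profiles of a set of crossing edges. Also, each set $I\cup(I-\ell)$ meets at most two $\ell$-blocks, so $E_\ell(\sum_i\chi^i_g)\le2\sum_iE_\ell(\chi_g^i)$. It follows that
$$\sum_{g\ge\ell}E_\ell(\chi_g)\le4\sum_i\sum_{g\ge\ell}E_\ell(\chi_g^i)+8X.$$
Since $8X<\eta k/(16\lambda)$, we obtain (iii). ∎

### 5.3 Proof of Lemma 9 in case (i)

Take $\ell=1$ and $x=0$. For an edge $e=(u\to v)$, put $\phi_e=1/4$ if $e$ belongs to a straight stretch and $y_0(u)$ is special. Otherwise put $\phi_e=t(y_0(u),y_0(v))$. Each such test depends on at most two zones. As $\tau$ varies, only $O(k^2)$ different tests arise.

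A straight stretch is mapped into a single zone. If that zone is special, we read the stretch as follows. From the regular copy of its first letter, wait for the next multiple of $32$ and read all its interior letters there. Then read the next regular copy of its last letter. This takes time at most $33=R/4$. Reading all other edges with regular copies gives statement 2.

At least $k/2$ edges lie in straight stretches, and each of them has $\mathbb E\phi_e=1/2-p/4$. All other edges have $\mathbb E\phi_e=1/2$. This gives statement 1.

### 5.4 Proof of Lemma 9 in cases (ii) and (iii)

In case (ii), take $\ell=1$. In case (iii), take the scale given there. We use only regular copies, so the estimates below do not depend on $p$. Put
$$F(x)=\sum_{u\to v}\psi(y_x(u),y_x(v)).$$
Each summand depends on at most two coordinates of $x$. Hence $F$ is a multilinear polynomial
$$F(x)=F(0)+\sum_iD_ix_i+Q(x),\qquad Q(x)=\sum_{i<j}Q_{ij}x_ix_j,$$
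where $D_i=F(\mathbf e_i)-F(0)$ and $\mathbf e_i$ is the $i$-th unit vector. We use this formula to extend $F$ to $[0,1]^M$.

Call a block *active* if the zone containing its slot has scale $\ell$. Each block is active with probability $1/\lambda$, and its slot then consists of $L$ cells. Define $\xi\in\{0,1\}^M$ by setting $\xi_i=1$ exactly when block $i$ is active and $D_i<0$.

**The linear term.** Condition on all the scales, and let block $i$ be active. Then $D_i$ is a signed sum of terms $\psi(a,b)$, two for each edge meeting block $i$. Every term involves a letter of slot $i$.

Let $D_i'$ be the sum of the terms in which $a$ and $b$ lie in different cells. Let $\mathcal G$ be the $\sigma$-algebra generated by all the random choices except the $L$ offsets in slot $i$. The terms of $D_i'$ have mean zero given $\mathcal G$, and the other terms are $\mathcal G$-measurable. Thus $D_i'=D_i-\mathbb E[D_i\mid\mathcal G]$, and
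$$\mathbb E|D_i'|\le2\,\mathbb E|D_i|.$$
Each cell of the slot is involved in at most $4\ell$ terms. Applying McDiarmid's inequality given $\mathcal G$ and integrating the tails, we get
$$\mathbb E(D_i')^4=O(\ell^4L^2). \tag{6}$$

Next we bound the second moment from below. By antisymmetry, write each term of $D_i'$ as $\pm\psi(a,b)$ with $a<b$. Then $h(b)-h(a)$ is an integer linear form in the offsets and slopes. Its offset part is $U_J-U_I$, where the cell $I$ precedes the cell $J$.

Two such forms are therefore either identical or linearly independent. In the second case their values are independent and uniform on $\mathbb R/\mathbb Z$. After collecting terms with identical forms, $\mathbb E(D_i')^2$ equals $1/12$ times the sum of the squared coefficients.

*Case (ii).* Here distinct pairs $\{a,b\}$ give distinct forms. Indeed, the cells in the zone of slot $i$ are single letters, and a letter outside that zone is determined by its cell and the coefficient of its slope.

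Consider a crossing edge with ends $v$ in block $i$ and $u$ outside it. Its image under $y_{\mathbf e_i}$ joins $y_0(v)+1$ and $y_0(u)$. This directed edge does not belong to the path $y_0(\tau)$, because the only edge of that path with the same direction at $y_0(u)$ has other end $y_0(v)$. So the corresponding coefficient is a nonzero integer. If $X_i$ crossing edges meet block $i$, it follows that
$$\mathbb E(D_i')^2\ge X_i/12.$$

*Case (iii).* Fix a cell $I$ of slot $i$ and an integer $g\ge\ell$. Consider the pairs $(a,a+g)$ inside the slot with $a\in I$. Their two letters lie in different cells, and they give at most two forms $U_J-U_I+g\alpha_z$. Only edges with both ends in block $i$ contribute to these forms, and their coefficients sum to
$$\chi_g^i(I-i\ell-\ell)-\chi_g^i(I-i\ell).$$
Different choices of $(I,g)$ give different forms. As $I$ runs over the cells of the slot, the displayed differences include every nonzero difference in $E_\ell(\chi^i_g)$. Hence
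$$\mathbb E(D_i')^2\ge\frac{\ell}{24}\sum_{g\ge\ell}E_\ell(\chi_g^i).$$

In both cases we have found numbers $\beta_i\ge0$, depending only on $\tau$, such that $\mathbb E(D_i')^2\ge\beta_i\ell^2L$ whenever block $i$ is active, and
$$\sum_i\beta_i=\Omega\Big(\frac{k}{\lambda\ell L}\Big)=\Omega(M/\lambda).$$
By Hölder's inequality and (6),
$$\mathbb E|D_i'|\ge\frac{\big(\mathbb E(D_i')^2\big)^{3/2}}{\big(\mathbb E(D_i')^4\big)^{1/2}}=\Omega\big(\beta_i^{3/2}\ell\sqrt L\big)$$
whenever $\beta_i>0$. Since $D_i$ has mean zero, $\mathbb E[D_i\xi_i]=-\frac12\mathbb E|D_i|$ for an active block.

Now remove the conditioning on the scales. Convexity gives $\sum_i\beta_i^{3/2}=\Omega(M\lambda^{-3/2})$, and each block is active with probability $1/\lambda$. So, for an absolute constant $0<c_1\le1$,
$$\mathbb E\sum_iD_i\xi_i\le-c_1\,kL^{-1/2}\lambda^{-5/2}. \tag{7}$$

**The quadratic term.** Condition on all scales and slopes, and let $M'$ be the number of active blocks. Fix $x\in\{0,1\}^M$ supported on active blocks.

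Then $Q(x)$ is a signed sum of terms $\psi(a,b)$, four for each edge joining two distinct blocks in the support of $x$. Each term has mean zero. Only the $M'L$ cells of active slots are involved, each in at most $8\ell$ terms. McDiarmid's inequality gives
$$\mathbb Ee^{uQ(x)}\le\exp(8u^2\ell^2M'L).$$
Take $u=1/(\ell\sqrt L)$ and sum over the $2^{M'}$ choices of $x$. Jensen's inequality then gives $\mathbb E\max_xQ(x)\le9M'\ell\sqrt L$. Since $\mathbb EM'=M/\lambda$, there is an absolute constant $C_1\ge1$ with
$$\mathbb EQ(\xi)\le C_1\,kL^{-1/2}\lambda^{-1}. \tag{8}$$

**Combining the two terms.** Put $\rho=c_1\lambda^{-3/2}/(2C_1)$, which lies in $(0,1)$, and define $c_0=2c_1^2/C_1$. Since $\mathbb EF(0)=0$, the bounds (7) and (8) give
$$\mathbb EF(\rho\xi)\le kL^{-1/2}\big(-c_1\rho\lambda^{-5/2}+C_1\rho^2\lambda^{-1}\big)=-\frac{c_1^2}{4C_1}\,kL^{-1/2}\lambda^{-4}=-\frac{pk}{8}.$$

For an edge $e=(u\to v)$, let $\phi_e$ be the value at $\rho\xi$ of the multilinear extension of $x\mapsto t(y_x(u),y_x(v))$. Then $\phi_e\in[0,1]$ and
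$$\sum_e\phi_e=\frac{k-1}{2}+F(\rho\xi).$$
This proves statement 1. A multilinear function on $[0,1]^M$ attains its minimum at a vertex, so some $x\in\{0,1\}^M$ has $F(x)\le F(\rho\xi)$. This proves statement 2.

Finally, the function $\phi_e$ is specified by $\ell$, by $e$, and by the list of the $O(L^2)$ edges that meet the blocks containing the ends of $e$. It depends only on the $O(L^2)$ zones containing the slots of the ends of those edges. As $\tau$ varies, at most $\exp(O(L^2\log k))$ such functions arise. Together with the tests of Section 5.3, they form the required family $\Phi$.

This proves Lemma 9, and with it Proposition 8 and Theorem 1(b). ∎
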